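\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}

\def\F{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\mm{\mathfrak{m}}
\newcommand{\Pic}{\mathrm{Pic}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newtheorem{theorem}[theo]{Theorem}
\newtheorem{example}[theo]{Example}

\begin{document}
\title[Rational points of divisors in abelian varieties]
{On the maximal number of rational points of divisors in abelian varieties over $\F_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $g$ over $\F_q$
and let $N=q+1+\lfloor 2\sqrt q\rfloor$. We prove that an effective divisor of class
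$m\Theta$, with $m\leq N$, contains at most $N^g-(N-m)^g$ rational points. This bound is
attained for all $g$ and $m$ whenever some elliptic curve over $\F_q$ has $N$ points, for
instance when $q$ is a prime or a square. For these $q$, this solves the analogue for
abelian varieties of the Tsfasman--Serre problem on hypersurfaces. We also obtain optimal
bounds for complete intersections and for arbitrary subvarieties. In particular, for
$q\geq 5$ a theta divisor never contains all the rational points, whatever the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g\geq 1$ over a finite field $\F_q$, with a
principal polarization $\Theta$. A line bundle of class $m\Theta$, $m\geq 1$, has a space
of sections of dimension $m^g$. The zero divisors $D$ of these sections play on $A$ the
role of the hypersurfaces of degree $m$. How many rational points can $D$ contain? For
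hypersurfaces of $\mathbb{P}^n$ the question was asked by Tsfasman and answered by Serre
\cite{serre2}: the maximum is $mq^{n-1}+q^{n-2}+\dots+1$ for $m\leq q+1$. As in that case,
the answer controls the minimum distance of the codes obtained by evaluating sections at
rational points.

For abelian varieties the case $g=1$ is immediate. For $g=2$, upper bounds were found by
Haloui \cite{halo} and by Aubry, Berardini, Herbaut and Perret \cite{abhp}, who estimate the
number of points on each curve contained in $D$. In higher dimension we know of no bound
for arbitrary $D$ apart from those valid for all projective varieties. These involve a
degree or a Betti number of the size of $g!$, and for fixed $q$ and large $g$ they exceed
$\#A(\F_q)$. They do not even show that some rational point lies outside a theta divisor.
For Jacobians, the existence of such a point for $q\geq4$ and $g\geq 2$ is a theorem of
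Ballet and Le Brigand \cite{balb}, whose proof counts effective divisors on the curve.\\

We solve the problem in every dimension. Put $N=q+1+\lfloor 2\sqrt q\rfloor$. In Theorem
\ref{main} we prove that, for $1\leq m\leq N$,
\begin{equation}\label{bound}
\#D(\F_q)\leq N^g-(N-m)^g .
\end{equation}
This is the exact maximum as soon as there is an elliptic curve with $N$ points over $\F_q$
(Example \ref{sharp}). For the remaining $q$ the bound holds, but we do not determine the
maximum. Inequality (\ref{bound}) comes from a finer one in terms of the Frobenius
eigenvalues of $A$, which covers complete intersections and all polarizations (Theorem
\ref{eigen}). For an arbitrary subvariety $X$ of pure dimension $d$ we show (Theorem
\ref{subvar}) that
$$\#X(\F_q)\leq (\sqrt q+1)^{2d}\,\frac{(\Theta^d\cdot X)}{d!}.$$
This saves a factor of at least $d!$ over the bound given by the projective degree, and it
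is optimal for square $q$.

The closest earlier work concerns torsion points over the complex numbers. Pareschi and
Salvati Manni \cite{pasm} for $n=2$, and Pareschi \cite{pare} for all $n$, proved that a theta
divisor contains at most $n^{2g}-(n^2-1)^g$ points of $A[n]$, with equality only for
products of elliptic curves; see \cite{apsm} for the conjecture. Their result is a special
case of the geometric statements below, which allow any isogeny, any characteristic and
more general divisors. Our method is to move a line bundle in its class until none of its
nonzero sections vanishes on the whole of $A(\F_q)$. The use of general twists is
modelled on the continuous global generation of Pareschi and Popa \cite{papo}, and the
factor $d!$ is the one that occurs in Barja's Clifford--Severi inequality \cite{barj}. Our
proofs do not depend on these results.\\

The paper is organized as follows. Section \ref{prelim} fixes the notation and lists the
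facts on abelian varieties that we use. Section \ref{number} contains the key lemma and
the main results. Section \ref{particular} treats the case of equality and the case of
torsion points. In Section \ref{outside} we count the points outside a divisor, apply this
to codes and to vector bundles, and compare our bounds with the earlier ones.

\section{Preliminaries}\label{prelim}

\subsection{Notation.}
Divisors, line bundles and subvarieties are taken over an algebraically closed field $k$.
When $A$ is defined over $\F_q$, of characteristic $p$, we take $k=\overline{\F}_q$ and
write $X(\F_q)=X\cap A(\F_q)$; the subvariety $X$ need not be defined over $\F_q$.

We denote by $\tau_x$ the translation by $x$, by $\widehat A$ the dual of $A$, and by
$\equiv$ numerical equivalence, which on an abelian variety is the same as algebraic
equivalence. Numerical classes are written additively. To a line bundle $L$ are attached
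the integer $\chi(L)=(L^g)/g!$ and the homomorphism
$$\lambda_L:A\to\widehat A,\qquad x\mapsto \tau_x^*L\otimes L^{-1}.$$
A \emph{polarization} of $A/\F_q$ is an ample class $\Theta$ such that $\lambda_\Theta$ is
defined over $\F_q$. It is \emph{principal} if $\chi(\Theta)=1$, and a \emph{theta divisor}
is then an effective divisor of class $\Theta$.

Let $\pi$ be the Frobenius endomorphism of $A/\F_q$, with eigenvalues
$\pi_1,\overline\pi_1,\dots,\pi_g,\overline\pi_g$. We put
$$n_i=q+1-\pi_i-\overline\pi_i,\qquad Q(t)=\prod_{i=1}^g(n_i-t),$$
and we order the indices so that $n_1\leq\dots\leq n_g$. Then $\#A(\F_q)=Q(0)$. The
theorem of Weil and its refinement by Serre \cite{serre1} give
\begin{equation}\label{weil}
(\sqrt q-1)^2\leq n_i\leq(\sqrt q+1)^2,\qquad \sum_{i=1}^g n_i\leq gN,
\end{equation}
where $N=q+1+\lfloor2\sqrt q\rfloor$. Finally, given divisors $D_1,\dots,D_c$, integers
$m_1,\dots,m_c$ and a subset $J$ of $\{1,\dots,c\}$, we write $D_J=\sum_{j\in J}D_j$ and
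$m_J=\sum_{j\in J}m_j$.

\subsection{Elementary results on line bundles.}
The following facts hold in every characteristic. For the first three see
\cite[\S6, \S16]{mumf}, for the fourth \cite[Th.~4.17]{muk1}, and for the last
\cite[Prop.~3.11]{muk2}.

\begin{proposition}\label{facts}
Let $L$ be a line bundle on an abelian variety $A$ over $k$.
\begin{enumerate}
\item[\rm(i)] If $L$ is ample, then $H^i(A,L)=0$ for $i>0$, $h^0(A,L)=\chi(L)>0$, and
$L^{2}$ is globally generated.
\item[\rm(ii)] One has $\chi(L)^2=\deg\lambda_L$.
\item[\rm(iii)] If $\Theta$ is ample and all the roots of the polynomial
$\chi(L+t\Theta)$ are negative, then $L$ is ample.
\item[\rm(iv)] A vector bundle $U$ such that $\tau_x^*U\simeq U$ for all $x\in A(k)$ has a
filtration by subbundles whose successive quotients are line bundles in $\Pic^0(A)$.
\item[\rm(v)] If $L$ is ample, its Fourier--Mukai transform $\widehat L$, the vector bundle
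on $\widehat A$ with fibres $H^0(A,L\otimes P)$, satisfies
$\lambda_L^*\widehat L\simeq (L^{-1})^{\oplus\chi(L)}$. In particular
$(\det\widehat L)^{-1}$ is ample.
\end{enumerate}
\end{proposition}

We also recall that effective divisors on an abelian variety are nef. The next lemma is
classical, and we include its short proof.

\begin{lemma}\label{decomp}
Let $W$ be a theta divisor of a principally polarized abelian variety $B$ over $k$. There
is a decomposition $B=\prod_i B_i$, with projections $\rho_i$, such that
$W=\sum_i\rho_i^*W_i$, where $W_i$ is a prime divisor defining a principal polarization
of $B_i$.
\end{lemma}

\begin{proof}
Write $W=\sum_iC_i$ as a sum of prime divisors. Let $B_i$ be the quotient of $B$ by the
largest abelian subvariety that leaves $C_i$ invariant. Then $C_i$ is the pullback of an
ample prime divisor $W_i$ of $B_i$. Since $W$ is ample, the homomorphism
$\rho:B\to\prod B_i$ is finite. On the other hand, every line bundle of the class of $W$
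has exactly one effective divisor. So the map sending $(x_i)\in\prod B_i$ to the line
bundle of $\sum\rho_i^*(W_i+x_i)$ has finite fibres, and $\sum\dim B_i\leq\dim B$. Hence
$\rho$ is an isogeny, and $1=\chi(W)=\deg\rho\cdot\prod\chi(W_i)$.
\end{proof}

The group $A(\F_q)$ is the kernel of the separable isogeny $\pi-1$. We need to know how
this isogeny acts on a polarization.

\begin{lemma}\label{lang}
Let $\Theta$ be a polarization of $A/\F_q$ and let $H=(\pi-1)^*\Theta$. Then
$$\chi(H-t\Theta)=\chi(\Theta)\,Q(t).$$
For rational $t$, the class $H-t\Theta$ is ample if $t<n_1$, and the class $t\Theta-H$ is
ample if $t>n_g$.
\end{lemma}

\begin{proof}
The Rosati involution of $\Theta$ sends $\pi$ to $q\pi^{-1}$. Hence, for an integer $t$,
$$\lambda_{H-t\Theta}=\lambda_\Theta\circ(q+1-\pi-q\pi^{-1}-t).$$
The last endomorphism has eigenvalues $n_i-t$, each taken twice, so its degree is
$Q(t)^2$. By Proposition \ref{facts}(ii), the polynomials $\chi(H-t\Theta)$ and
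$\chi(\Theta)Q(t)$ have the same square. They are both positive at $t=0$, so they are
equal. The assertions on ampleness follow from Proposition \ref{facts}(iii).
\end{proof}

\section{On the number of rational points}\label{number}

We first bound the number of points of a subvariety in one fibre of an arbitrary isogeny.
The main results follow by taking the isogeny $\pi-1$.

\subsection{Relation with the fibres of an isogeny}\label{fibres}
In this subsection $\varphi:A\to B$ is an isogeny over $k$, separable or not, $M$ is an
ample line bundle on $B$, and $H=\varphi^*M$. We fix $b\in B(k)$, and denote by $Z$ the
scheme $\varphi^{-1}(b)$ and by $S$ its set of closed points. For $y\in B(k)$ we put
$$H_y=\varphi^*\tau_y^*M,$$
so that $H_y\equiv H$. Everything rests on the following lemma.

\begin{lemma}\label{key}
For all $y$ in a dense open subset of $B$, the restriction map
$$H^0(A,H_y)\longrightarrow H^0(Z,H_y|_Z)$$
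is surjective. If $\chi(M)=1$, it is bijective.
\end{lemma}

\begin{proof}
The sheaf $U=\varphi_*\OO_A$ is locally free of rank $\deg\varphi$. It is invariant under
translations, because $\varphi$ is surjective and
$\varphi\circ\tau_x=\tau_{\varphi(x)}\circ\varphi$. By Proposition \ref{facts}(iv) there
are subbundles $0=U_0\subset U_1\subset\dots\subset U_{\deg\varphi}=U$ with
$P_j=U_j/U_{j-1}\in\Pic^0(B)$.

Each $M\otimes P_j$ is ample, so it has a nonzero section $\sigma_j$. Choose $y$ such that
$\sigma_j(b+y)\neq0$ for all $j$; this is a dense open condition. Put $M'=\tau_y^*M$. Since
$M'\otimes P_j\simeq\tau_y^*(M\otimes P_j)$, this line bundle has a section which does not
vanish at $b$.

By Proposition \ref{facts}(i) and induction on $j$, we have $H^1(B,M'\otimes U_j)=0$. So
the sequences
$$0\to H^0(M'\otimes U_{j-1})\to H^0(M'\otimes U_j)\to H^0(M'\otimes P_j)\to0$$
are exact. They map to the exact sequences of the fibres at $b$, and the map on the right
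is surjective. By induction, $H^0(B,M'\otimes U)$ maps onto the fibre of $M'\otimes U$ at
$b$. By the projection formula, this is the map of the statement.

Its source has dimension $\chi(H)=\chi(M)\deg\varphi$ and its target has dimension
$\deg\varphi$. This gives the last assertion.
\end{proof}

If $X$ is a closed subscheme of $A$, then $Z\cap X$ is a closed subscheme of the finite
scheme $Z$. For general $y$, restriction from $A$ to $Z\cap X$ is therefore surjective, and
it factors through $X$. Hence
\begin{equation}\label{length}
\#(S\cap X)\leq \mathrm{length}(Z\cap X)\leq h^0(X,H_y|_X).
\end{equation}

\begin{proposition}\label{ci}
Let $1\leq c\leq g$ and let $D_1,\dots,D_c$ be effective divisors on $A$ whose intersection
$X$ has codimension $c$. If $H-D_1-\dots-D_c$ is ample, then
$$\#(S\cap X)\leq\sum_{J\subset\{1,\dots,c\}}(-1)^{\#J}\chi(H-D_J).$$
In particular $\#(S\cap D)\leq\chi(H)-\chi(H-D)$ for an effective divisor $D$ such that
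$H-D$ is ample.
\end{proposition}

\begin{proof}
The Koszul complex is a resolution of $H_y|_X$ whose $i$-th term is
$\bigoplus_{\#J=i}H_y(-D_J)$. The $D_j$ are nef, so all the $H_y(-D_J)$ are ample and have
no higher cohomology. It follows that $H_y|_X$ has no higher cohomology either, and that
$h^0(X,H_y|_X)$ is the alternating sum of the statement. We conclude by (\ref{length}).
\end{proof}

For a general $X$ we have no formula for $h^0(X,H_y|_X)$. We get around this by thickening
the fibre with the Frobenius morphism, after which only the leading term of the Hilbert
polynomial matters.

\begin{proposition}\label{vol}
Let $X\subset A$ be a reduced closed subscheme of pure dimension $d$. Then
$$\#(S\cap X)\leq\frac{(H^d\cdot X)}{d!}.$$
\end{proposition}

\begin{proof}
Suppose first that $k$ has characteristic $p>0$. Let $r$ be a power of $p$ and let
$F:B\to B^{(r)}$ be the relative Frobenius isogeny. We have $F^*M^{(r)}\simeq M^r$. Let
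$Z_r$ be the fibre of $F\circ\varphi$ above $F(b)$. Applying (\ref{length}) to
$F\circ\varphi$ and $M^{(r)}$, we find a line bundle $H'\equiv rH$ such that
$$\mathrm{length}(Z_r\cap X)\leq h^0(X,H'|_X).$$

We bound the left side from below. Let $x\in S\cap X$, let $\mm$ be the maximal ideal of
$\OO_{X,x}$, and let $\mm^{[r]}$ be the ideal generated by the $r$-th powers of its
elements. The ideal of $Z_r\cap X$ at $x$ is generated by $r$-th powers of functions
vanishing at $x$, so it lies in $\mm^{[r]}$. Now $\OO_{X,x}/\mm^{[r]}$ is the fibre at $x$ of
the direct image of $\OO_X$ under the $r$-th power map. This sheaf has rank $r^d$ at the
generic points of $X$, so the fibre has length at least $r^d$ (this is Kunz's inequality
\cite{kunz}). Therefore
$$\mathrm{length}(Z_r\cap X)\geq r^d\,\#(S\cap X).$$

We bound the right side from above. The line bundle $H^{r+2}\otimes H'^{-1}$ has class $2H$.
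As $\Pic^0(A)$ is divisible, it is the square of an ample line bundle, hence globally
generated. It thus has a section which is nonzero on every component of $X$.
Multiplication by this section is injective on $X$, so
$$h^0(X,H'|_X)\leq h^0(X,H^{r+2}|_X)=\frac{(H^d\cdot X)}{d!}\,r^d+O(r^{d-1}).$$
It remains to divide by $r^d$ and let $r$ tend to infinity.

If $k$ has characteristic zero, then $\varphi$, $M$, $X$, $b$ and the points of $S\cap X$ are
defined over a finitely generated subring of $k$. After inverting one element, $\varphi$ is
an isogeny of abelian schemes, $M$ is relatively ample, $X$ is flat with geometrically
reduced fibres of pure dimension $d$, and the points are disjoint sections. The number
$(H^d\cdot X)$ is then constant on the fibres, and we apply the first case to a geometric
closed fibre.
\end{proof}

\subsection{Main results}
We return to an abelian variety $A/\F_q$. Our first bound depends on its isogeny class
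through the polynomial $Q$.

\begin{theorem}\label{eigen}
Let $\Theta$ be a polarization of $A/\F_q$. Let $1\leq c\leq g$ and let
$D_j\equiv m_j\Theta$, $1\leq j\leq c$, be effective divisors whose intersection $X$ has
codimension $c$. If $m_1+\dots+m_c<n_1$, then
\begin{equation}\label{eqci}
\#X(\F_q)\leq\chi(\Theta)\sum_{J\subset\{1,\dots,c\}}(-1)^{\#J}Q(m_J).
\end{equation}
In particular, if $\Theta$ is principal and $D\equiv m\Theta$ is effective with
$1\leq m<n_1$, then
\begin{equation}\label{eqdiv}
\#D(\F_q)\leq\prod_{i=1}^gn_i-\prod_{i=1}^g(n_i-m).
\end{equation}
\end{theorem}

\begin{proof}
Apply Proposition \ref{ci} with $B=A$, $\varphi=\pi-1$, $M\equiv\Theta$ and $b=0$, so that
$S=A(\F_q)$. Lemma \ref{lang} gives both the required ampleness and the value of
$\chi(H-D_J)$.
\end{proof}

We now take the maximum over all isogeny classes.

\begin{theorem}\label{main}
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $g$ over $\F_q$,
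and let $N=q+1+\lfloor2\sqrt q\rfloor$.
\begin{enumerate}
\item[\rm(i)] If $D\equiv m\Theta$ is effective and $1\leq m\leq N$, then
$$\#D(\F_q)\leq N^g-(N-m)^g.$$
\item[\rm(ii)] If $X$ is an intersection of codimension $c\leq g$ of effective divisors
$D_j\equiv m_j\Theta$, $1\leq j\leq c$, and $m_1+\dots+m_c<(\sqrt q-1)^2$, then
$$\#X(\F_q)\leq\sum_{J\subset\{1,\dots,c\}}(-1)^{\#J}(N-m_J)^g.$$
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove the inequality of (ii) under the weaker hypothesis $m_1+\dots+m_c<n_1$. For
every polynomial $R$,
\begin{equation}\label{integral}
\sum_J(-1)^{\#J}R(m_J)=\int_0^{m_1}\!\!\cdots\int_0^{m_c}
(-1)^cR^{(c)}(t_1+\dots+t_c)\,dt_c\cdots dt_1 .
\end{equation}
Let $e_j$ denote the $j$-th elementary symmetric function. For $0\leq t<n_1$, the numbers
$n_i-t$ are positive, and by (\ref{weil}) their mean is at most $N-t$. Maclaurin's
inequality gives
$$(-1)^cQ^{(c)}(t)=c!\,e_{g-c}(n_1-t,\dots,n_g-t)\leq c!\binom gc(N-t)^{g-c}.$$
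The right side is $(-1)^cR^{(c)}(t)$ for $R(t)=(N-t)^g$. Hence (\ref{eqci}) and
(\ref{integral}) give the inequality. This proves (ii), and also (i) when $m<n_1$.

It remains to prove (i) when $n_1\leq m\leq N$. In this case we show that $\#A(\F_q)$ itself
satisfies the bound. If $g=1$, this is the inequality $n_1\leq m$. Let $g\geq2$. By
(\ref{weil}) and the inequality of arithmetic and geometric means,
$$\#A(\F_q)=\prod_{i=1}^gn_i\leq f(n_1),\qquad\mbox{where}\quad
f(x)=x\left(\frac{gN-x}{g-1}\right)^{g-1}.$$
The function $f$ is increasing on $[0,N]$, so $f(n_1)\leq f(m)$. Write $m=N(1-u)$ with
$0\leq u<1$. Since $\binom{g-1}{j}\leq(g-1)^j$, we get
$$f(m)=N^g(1-u)\Bigl(1+\frac u{g-1}\Bigr)^{g-1}
\leq N^g(1-u)\sum_{j=0}^{g-1}u^j=N^g-(N-m)^g,$$
as required.
\end{proof}

\begin{example}\label{sharp}
Suppose that $E/\F_q$ is an elliptic curve with $N$ points. By \cite[Th.~4.1]{wate}, such a
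curve exists if $q$ is a prime, if $q$ is a square, or if $p$ does not divide
$\lfloor2\sqrt q\rfloor$. Let $A=E^g$ with the product polarization $\Theta$. Choose
disjoint subsets $T_1,\dots,T_c$ of $E(\F_q)$ with $\#T_j=m_j$, and let $D_j$ be the divisor
of the points having at least one coordinate in $T_j$. Then $D_j\equiv m_j\Theta$, and
$X=\bigcap D_j$ has codimension $c$. Exactly $(N-m_J)^g$ rational points lie on none of the
$D_j$ with $j\in J$. By inclusion and exclusion, both bounds of Theorem \ref{main} are
attained, for all admissible values of $g$, $c$ and the degrees.
\end{example}

For subvarieties which are not complete intersections, we have a bound in terms of the
degree alone.

\begin{theorem}\label{subvar}
Let $\Theta$ be a polarization of $A/\F_q$ and let $X\subset A$ be a reduced closed
subscheme of pure dimension $d$. Then
$$\#X(\F_q)\leq n_g^{\,d}\,\frac{(\Theta^d\cdot X)}{d!}
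\leq(\sqrt q+1)^{2d}\,\frac{(\Theta^d\cdot X)}{d!}.$$
\end{theorem}

\begin{proof}
Let $H=(\pi-1)^*\Theta$. Proposition \ref{vol} gives $\#X(\F_q)\leq(H^d\cdot X)/d!$. For
rational $t>n_g$, the classes $H$ and $t\Theta-H$ are ample by Lemma \ref{lang}, so
$(H^d\cdot X)\leq t^d(\Theta^d\cdot X)$. Let $t$ tend to $n_g$ and use (\ref{weil}).
\end{proof}

\begin{remark}
For square $q$ this is optimal. Let $E$ have $N=(\sqrt q+1)^2$ points, and let
$X\subset E^g$ be a union of $\delta$ distinct rational translates of $E^d\times\{0\}$. Then
$(\Theta^d\cdot X)=\delta\,d!$ and $\#X(\F_q)=\delta N^d$.
\end{remark}

\section{Particular cases: extremal divisors and torsion points}\label{particular}

\subsection{The case of equality}
We show that equality in (\ref{eqdiv}) forces the polarization to split completely, as it
does in Example \ref{sharp}. Here we have to assume that the degree of the isogeny is prime
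to the characteristic. We use the notation of Subsection \ref{fibres}.

\begin{proposition}\label{equality}
Suppose that $\chi(M)=1$ and that $\deg\varphi$ is invertible in $k$. Let $D$ be an ample
effective divisor on $A$ such that $H-D$ is ample and
$$\#(S\cap D)=\chi(H)-\chi(H-D).$$
Then $(B,M)$ is a product of principally polarized elliptic curves, and every component of
$D$ is a translate of an abelian subvariety.
\end{proposition}

\begin{proof}
After a translation we may suppose that $b=0$. Let $s$ be a section with divisor $D$, let
$L=H(-D)$ and let $T=S\setminus D$. The scheme $Z$ is reduced and $\#S=\chi(H)$, so
$\#T=\chi(L)$. Consider the evaluation maps
$$e_y:H^0(A,H_y(-D))\longrightarrow\bigoplus_{x\in T}H_y(-D)|_x,\qquad y\in B,$$
whose source and target have the same dimension. If $e_y(\sigma)=0$, then the section
$s\sigma$ of $H_y$ vanishes on $Z$. By Lemma \ref{key}, $e_y$ is bijective for general $y$.

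Let $\psi=\widehat\varphi\circ\lambda_M:B\to\widehat A$. It is an isogeny, and
$H_y(-D)=L\otimes\psi(y)$. Using the Poincar\'e bundle, the $e_y$ form a morphism from
$\psi^*\widehat L$ to a direct sum of line bundles in $\Pic^0(B)$. By Proposition
\ref{facts}(v), the zero divisor $\Delta$ of its determinant is ample.

Next we describe the sections of $H_y$ that vanish on $Z$. Let $W$ be the effective divisor
of $M$ and let $K=\ker\psi$. As $\deg\varphi$ is invertible in $k$, the sheaf
$\varphi_*\OO_A$ is the direct sum of the line bundles in $\ker\widehat\varphi$. Hence
$$H^0(A,H_y)=\bigoplus_{\beta\in K}H^0(B,\tau_{y+\beta}^*M).$$
The summand of index $\beta$ is spanned by a section with divisor $\varphi^*(W-y-\beta)$,
and restriction to $Z$ is the direct sum of the evaluations at $0\in B$. So the sections
vanishing on $Z$ form the sum of those summands for which $y+\beta\in W$. In particular,
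the support of $\Delta$ lies in $\bigcup_{\beta\in K}(W-\beta)$.

Write $B=\prod B_i$ and $W=\sum C_i$, with $C_i=\rho_i^*W_i$, as in Lemma \ref{decomp}. Let
$A_i$ be the identity component of $\varphi^{-1}(B_i)$. Fix $i$. The divisor $\Delta$ is
ample, so it is not invariant under $B_i$. It therefore has a component $C_i-\beta_0$ with
$\beta_0\in K$. Let $y$ be a general point of this component, so that
$z=\rho_i(y+\beta_0)$ is a general point of $W_i$.

Suppose that $y+\beta\in W$ for some $\beta\in K$. Since $y$ is general,
$C_i-\beta_0+\beta$ is a component of $W$. It can only be $C_i$, because the other
components are invariant under $B_i$. As $W_i$ is principal, no nonzero translation
preserves it, and so $\rho_i(\beta)=\rho_i(\beta_0)$. Consequently every section of $H_y$
vanishing on $Z$ vanishes on the divisor
$$F_z=(\rho_i\circ\varphi)^*(W_i-z).$$

Since $y\in\Delta$, there is a nonzero $\sigma\in\ker e_y$. The divisor of $s\sigma$ is
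$F_z+R$, where $R$ is effective and $R\equiv\sum_{j\neq i}\varphi^*C_j$. Thus $R$ is
numerically trivial on the cosets of $A_i$. Its components are nef, so they too are
numerically trivial on these cosets, and hence invariant under $A_i$. It follows that any
component $C$ of $D$ which is not invariant under $A_i$ is a component of $F_z$. As
$\rho_i\circ\varphi$ is flat and proper, this gives
$$\rho_i(\varphi(C))=W_i-z .$$
Such a $C$ exists because $D$ is ample. Hence $W_i-z$, and with it $z$, does not depend on
the general point $z\in W_i$. So $W_i$ is a point and $B_i$ is an elliptic curve.

Finally, the $A_i$ generate $A$, so each component of $D$ fails to be invariant under some
$A_i$. It is then a component of a fibre of $\rho_i\circ\varphi$, hence a translate of an
abelian subvariety.
\end{proof}

\begin{corollary}\label{extremal}
Let $(A,\Theta)$ be principally polarized over $\F_q$ and let $D\equiv m\Theta$ be effective,
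with $1\leq m<n_1$. Suppose that one of the following holds:
\begin{enumerate}
\item[\rm(i)] $p$ does not divide $\#A(\F_q)$, and (\ref{eqdiv}) is an equality;
\item[\rm(ii)] $q$ is a square, and $\#D(\F_q)=N^g-(N-m)^g$.
\end{enumerate}
Then, over $\overline{\F}_q$, the polarized variety $(A,\Theta)$ is a product of elliptic
curves and $D$ is a union of translates of abelian subvarieties.
\end{corollary}

\begin{proof}
Case (i) is Proposition \ref{equality} for $\varphi=\pi-1$. In case (ii) we may suppose
that $g\geq2$. All the inequalities in the first part of the proof of Theorem \ref{main}
are then equalities. So (\ref{eqdiv}) is an equality and the mean of the $n_i$ is $N$.
Since $n_i\leq(\sqrt q+1)^2=N$, all the $n_i$ are equal to $N$. Thus $\#A(\F_q)=N^g$ is prime
to $p$, and we are in case (i).
\end{proof}

\subsection{Torsion points}
The same propositions apply to multiplication by an integer $n$, for which
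$[n]^*\Theta\equiv n^2\Theta$. Propositions \ref{ci}, \ref{vol} and \ref{equality} give the
following statement at once.

\begin{corollary}\label{torsion}
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $g$ over an
algebraically closed field $k$, and let $n\geq2$.
\begin{enumerate}
\item[\rm(i)] An effective divisor of class $m\Theta$, with $1\leq m<n^2$, contains at most
$n^{2g}-(n^2-m)^g$ points of $A[n]$. If $n$ is invertible in $k$, equality is possible only
when $(A,\Theta)$ is a product of elliptic curves.
\item[\rm(ii)] A reduced closed subscheme $X$ of pure dimension $d$ contains at most
$n^{2d}(\Theta^d\cdot X)/d!$ points of $A[n]$.
\end{enumerate}
\end{corollary}

The case $m=1$, $k=\mathbb{C}$ of (i) is the result of \cite{pasm} and \cite{pare} quoted in
the introduction.

\section{Rational points outside a divisor}\label{outside}

\subsection{General result}
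Often one needs a rational point at which a given section does not vanish. Since
$\#A(\F_q)=\prod n_i$, inequality (\ref{eqdiv}) supplies such points under a condition in
which the dimension plays no part.

\begin{proposition}\label{off}
Let $(A,\Theta)$ be principally polarized over $\F_q$, and let $1\leq m<n_1$. This holds in
particular if $1\leq m<(\sqrt q-1)^2$.
\begin{enumerate}
\item[\rm(i)] At least $Q(m)>0$ rational points lie outside any effective divisor of class
$m\Theta$.
\item[\rm(ii)] Let $L\equiv m\Theta$ be a line bundle defined over $\F_q$. The code obtained by
evaluating its sections on $A(\F_q)$ has length $Q(0)$, dimension $m^g$ and minimum
distance at least $Q(m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (i) restates (\ref{eqdiv}). It shows that every nonzero section of $L$ gives a
word of weight at least $Q(m)$. In particular, evaluation is injective.
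\end{proof}

For $g=1$, assertion (ii) is the Goppa bound for elliptic codes.

\begin{corollary}
If $q\geq5$, no theta divisor of a principally polarized abelian variety $A/\F_q$ contains
$A(\F_q)$. The same is true for $q=4$, unless $2$ is a Frobenius eigenvalue of $A$.
\end{corollary}

\begin{proof}
We need $n_1>1$. For $q\geq 5$ this follows from (\ref{weil}). For $q=4$ we have
$n_1\geq1$, with equality only if $\pi_1=2$.
\end{proof}

\begin{remark}
The condition $q\geq5$ cannot be weakened in any dimension. For $q\leq4$ there is an elliptic
curve $E$ with $E(\F_q)=\{0\}$, and the only rational point of $E^g$ lies on the union of
the coordinate divisors.
\end{remark}

Multiples of the polarization occur naturally for vector bundles on curves.

\begin{corollary}
Let $V$ be a vector bundle of rank $m<(\sqrt q-1)^2$ on a smooth projective geometrically
connected curve of genus $g\geq1$ over $\F_q$. Suppose that $H^0(V\otimes P)=H^1(V\otimes P)=0$
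for some line bundle $P$ of degree zero over $\overline{\F}_q$. Then there is such a $P$
defined over $\F_q$.
\end{corollary}

\begin{proof}
By \cite[Prop.~1.8.1]{rayn}, the $P$ for which $V\otimes P$ has nonzero cohomology form the
support of an effective divisor of class $m\Theta$ on the Jacobian. Proposition \ref{off}
gives a rational point outside it. Over a finite field, this point comes from a line bundle
defined over $\F_q$.
\end{proof}

\subsection{Comparison with earlier bounds}
We start with surfaces. Let $g=2$, let $\Theta$ be principal and let $a$ be the trace of
Frobenius. For a divisor $D\equiv m\Theta$ defined over $\F_q$, the general bound of
\cite{abhp} reads
$$\#D(\F_q)\leq 2m\bigl(q+1-a+\lfloor2\sqrt q\rfloor\bigr)+m^2\lfloor2\sqrt q\rfloor .$$
For $m<n_1$, inequality (\ref{eqdiv}) gives
$$\#D(\F_q)\leq m(2q+2-a)-m^2,$$
which is always smaller because $a\leq2\lfloor2\sqrt q\rfloor$. For simple surfaces,
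\cite{halo} and \cite{abhp} also contain finer bounds, and these can be better than ours when
$m$ is small.

In any dimension, a reduced projective scheme of pure dimension $d$ and degree $\delta$ has
at most $\delta(q^d+\dots+q+1)$ rational points (see \cite{laro}). Embedding $A$ by $3\Theta$
gives $\delta=3^d(\Theta^d\cdot X)$. Since $3q\geq(\sqrt q+1)^2$ for all $q\geq 2$, the bound
of Theorem \ref{subvar} is smaller by a factor of at least $d!$.

Finally, consider the estimate that follows from the Weil conjectures. A smooth theta
divisor has Euler characteristic $(-1)^{g-1}g!$. By the Lefschetz theorem its middle Betti
number is then at least $g!-4^g$, and the resulting error term is at least
$$(g!-4^g)\,q^{(g-1)/2}.$$
For fixed $q$ and large $g$ this exceeds $\#A(\F_q)$. In contrast, (\ref{eqdiv}) with $m=1$ is
strictly less than $\#A(\F_q)$ for every $g$ as soon as $q\geq5$.

\end{document}
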